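# Error bounds for the Kadanoff–Baym derivation of the Boltzmann equation in a trapped Bose-condensed gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-time Kadanoff–Baym equations with the self-consistent second-order Beliaev self-energy reduce to a quantum Boltzmann equation in an inhomogeneous Bose-condensed gas. The condensate and the leading mean field are given smooth functions of space and time, and the vertices carry momentum cutoffs. The anomalous propagators are kept, and no gradient expansion or quasiparticle ansatz is assumed. If $\varepsilon$ is the ratio of the trap quantum to the typical kinetic energy, the error is $O(\varepsilon^\alpha)$ in operator norm for every $\alpha<1/7$. The bound holds on a time interval that may contain any fixed number of collision times. It covers both the Hartree–Fock regime of Zaremba, Nikuni and Griffin and the Bogoliubov regime. The dissipative term of the generalized Gross–Pitaevskii equation is obtained with the same accuracy.

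## I. Introduction

A trapped Bose gas at finite temperature is usually described by two coupled equations. The condensate wavefunction obeys a generalized Gross–Pitaevskii (GP) equation,

$$
i\hbar\,\partial_t\Phi=\Big[-\frac{\hbar^2\nabla^2}{2m}+U_{ext}+gn_c+2g\tilde n-iR\Big]\Phi , \tag{1}
$$

where $n_c=|\Phi|^2$ and $\tilde n$ is the non-condensate density. The distribution $f(t,x,p)$ of excitations with energy $E(t,x,p)$ obeys

$$
\big[\partial_t+\nabla_pE\cdot\nabla_x-\nabla_xE\cdot\nabla_p\big]f=C_{12}[f]+C_{22}[f]. \tag{2}
$$

The term $C_{22}$ accounts for collisions within the thermal cloud. The term $C_{12}$ accounts for collisions in which a condensate atom takes part, and these also produce $R$.

Zaremba, Nikuni and Griffin (ZNG) [1] obtained these equations with a Hartree–Fock spectrum, building on work for the uniform gas [2]. Imamovic-Tomasovic and Griffin [3] derived them from the Kadanoff–Baym (KB) equations [4] in the Beliaev approximation, and later extended the derivation to Bogoliubov quasiparticles [5]. Wachter *et al.* [6] related this approach to a density-matrix theory and went beyond the Popov approximation.

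The KB derivations rest on assumptions about the unknown solution. The correlation functions are taken to be dominated by small relative coordinates and to vary slowly otherwise. The spectral density is put on shell. In Ref. [3], the anomalous propagators are also dropped. None of these steps comes with an error estimate. The memory kernel decays only as $|t-s|^{-3/2}$, and a small error might be amplified during a collision time.

Rigorous results exist for other problems. Chen and Hott [7] derive a cubic collision term from the many-body dynamics of a uniform condensed gas. They reach times of order $(\log N)^2$ at condensate density $N$, during which collisions change $f$ by a vanishing amount. Madsen *et al.* [8] prove kinetic damping for a lattice Fermi gas. For classical waves, inhomogeneous kinetic equations have been derived before the kinetic time, for a Wick-ordered model, or with added noise [9]. These works start from microscopic dynamics and are deeper in that respect. We know of no error bound for the passage from the KB equations to (2) in a trapped gas.

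In this paper we prove such a bound, for the equation of Ref. [3] and for the three-quasiparticle equation of Ref. [5]. The assumptions listed above are replaced by estimates on the actual solution. As in the functional formalism of Hohenberg and Martin [10], $\Phi$ is an independent variable, and we compute the source terms in its equation. Section II states the theorem, Sections III–V prove it, and Section VI treats the condensate.

## II. Equations of motion for the non-equilibrium Green's functions

We set $m=1$ and measure lengths and times on the scale of the trap. Planck's constant then becomes a small parameter $\varepsilon$, and $\hat p=-i\varepsilon\nabla$. The thermal wavelength and the duration of a collision are of order $\varepsilon$. Densities are counted per volume $\varepsilon^3$, and $\mathrm{Op}(a)$ is the operator with Weyl symbol $a(x,p)$.

We work in the local rest frame [4], where $\Phi=\sqrt{n_c}$. Put $\Psi=(\tilde\psi,\tilde\psi^\dagger)^T$. Omitting the usual factor $-i$, we regard $g^>(t,s)=\langle\Psi(t)\Psi^\dagger(s)\rangle$ as an operator on $\mathfrak h=L^2(\mathbb R^3)\otimes\mathbb C^2$. Define $A^c=\tau_1\bar A\tau_1$, where the bar conjugates the kernel and the $\tau_i$ are Pauli matrices. Then $g^<=(g^>)^c$ and $\Sigma^<=(\Sigma^>)^c$. For a Gaussian initial state, the KB equations are

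$$
\Big[i\tau_3\partial_t-\frac{\mathcal H}{\varepsilon}-\Sigma^{(1)}\Big]g^{\gtrless}(t,t')
=-i\int_0^t\!ds\,\Gamma(t,s)g^{\gtrless}(s,t')+i\int_0^{t'}\!ds\,\Sigma^{\gtrless}(t,s)a(s,t') \tag{3}
$$

and their adjoints. Here $a=g^>-g^<$, $\Gamma=\Sigma^>-\Sigma^<$, and

$$
\mathcal H=\mathrm{Op}\big[\tfrac12p^2+W+\Delta\,\chi_0(p)\,\tau_1+p\cdot v_s\,\tau_3\big]. \tag{4}
$$

The function $W$ is the diagonal mean field, including the trap, minus the local chemical potential. The pair field is $\Delta=gn_c$, the superfluid velocity is $v_s$, and $\chi_0$ is a cutoff.

Every leg of every vertex carries a second cutoff $\chi=\chi(\hat p)$. The self-energies are

$$
\Sigma^{(1)}=\chi\gamma_1\begin{pmatrix}2\tilde n&\tilde m\\ \tilde m^*&2\tilde n\end{pmatrix}\chi,\qquad
\Sigma^>(t,s)=\frac1\varepsilon\sum_{n=2,3}\chi\,\gamma_n(t)\,Q_n(t,s)\,\gamma_n(s)\,\chi , \tag{5}
$$

with couplings $\gamma_1=g/\varepsilon$, $\gamma_2=g\sqrt{n_c/\varepsilon}$ and $\gamma_3=g/\sqrt\varepsilon$. A *line* is a matrix entry of $\mathcal L=\chi g^>\chi$. The densities $\tilde n$ and $\tilde m$ are the values of $\varepsilon^3\mathcal L_{22}$ and $\varepsilon^3\mathcal L_{12}$ at coincident points.

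The kernel of $(Q_n)_{ab}$ is $\varepsilon^{-3}\langle j^{(n)}_a(t,x)\,j^{(n)\dagger}_b(s,y)\rangle$, where

$$
j_1^{(2)}=2\tilde\psi^\dagger\tilde\psi+\tilde\psi\tilde\psi,\qquad j_1^{(3)}=\tilde\psi^\dagger\tilde\psi\tilde\psi,\qquad j_2^{(n)}=j_1^{(n)\dagger}.
$$

The average is the sum of all Wick pairings between the two points, with contraction $\varepsilon^3\mathcal L$. Thus $Q_n$ is a sum of products of $n$ lines, the product being $(A\circ B)(x,y)=\varepsilon^3A(x,y)B(x,y)$. Without anomalous lines,

$$
(Q_2)_{11}=4\mathcal L_{11}\circ\mathcal L_{22}+2\mathcal L_{11}\circ\mathcal L_{11},\qquad (Q_3)_{11}=2\mathcal L_{11}\circ\mathcal L_{11}\circ\mathcal L_{22},
$$

which is the self-energy used in Ref. [3]. We keep all the lines.

Define the local Bogoliubov quantities by

$$
\tanh2\zeta=\frac{\Delta\chi_0}{p^2/2+W},\qquad u=\cosh\zeta,\qquad v=\sinh\zeta,\qquad E_0=\frac{p^2/2+W}{\cosh2\zeta},\qquad E=E_0+p\cdot v_s .
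$$

The coefficients may depend on $\varepsilon$, provided that the following conditions hold uniformly.

* **(A1)** $v_s,W,\Delta,\gamma_n$ are given real functions of $(t,x)$, bounded with all derivatives, and $0\le\Delta\le W+O(\varepsilon)$. The functions $\Delta$ and $\gamma_n$ vanish outside a fixed ball. (The trap is flattened, and the interaction switched off, far from the cloud.)
* **(A2)** $\chi$ and $\chi_0$ are real, radial, smooth and compactly supported away from $p=0$. There is a closed annulus $\mathcal A$ on which $\chi_0=1$ and whose interior contains $\operatorname{supp}\chi$.
* **(A3)** $|E_0(2p)-2E_0(p)|\ge c>0$ when $p,2p\in\mathcal A$ and $x\in\operatorname{supp}\gamma_2$.
* **(A4)** Either $\Delta$ or $\gamma_3$ is $O(\varepsilon^{1/2})$, with all derivatives.

Condition (A3) excludes a decay threshold. It always holds for the gapless spectrum $W=\Delta$. For $\Delta=0$ it holds if $p^2>W$ on $\mathcal A$. The two alternatives in (A4) contain the two physical regimes.

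* *Hartree–Fock regime.* Here $g\sim\varepsilon^{1/2}$ and $n_c\sim1$, so $\Delta\sim\varepsilon^{1/2}$. We count $2g\tilde n$ in the given field $W$ and omit $g\tilde m$ as in Ref. [3], so that $\gamma_1=0$. The choice $\Delta=0$ with $W$ of order one, which gives the spectrum of Ref. [3], is also allowed.
* *Bogoliubov regime.* Here $g\sim\varepsilon$ and $n_c\sim1/\varepsilon$, so $\Delta,\gamma_1,\gamma_2\sim1$ and $\gamma_3\sim\varepsilon^{1/2}$. Both thermal mean fields are self-consistent.

In either regime the collision time is of order one.

The collision integrals in (2) will turn out to be

$$
\begin{aligned}
C_{12}&=\frac{4\pi\gamma_2^2}{(2\pi)^3}\int d\mu\,(A_+-A_-)^2\,N\,\big[\delta(p-p_2)+\delta(p-p_3)-\delta(p-p_1)\big],\\
C_{22}&=\frac{2\gamma_3^2}{(2\pi)^5}\int dp_1dp_2dp_3\,(\chi\chi_1\chi_2\chi_3)^2\,\delta(p+p_1-p_2-p_3)\,\delta\Big(\frac{p^2+p_1^2-p_2^2-p_3^2}{2}\Big)\\
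&\qquad\times\big[(1+f)(1+f_1)f_2f_3-ff_1(1+f_2)(1+f_3)\big].
\end{aligned}\tag{6}
$$

The subscripts $1,2,3$ on $\chi,f,u,v,E$ label momenta, and

$$
\begin{aligned}
d\mu&=(\chi_1\chi_2\chi_3)^2\,\delta(p_1-p_2-p_3)\,\delta(E_1-E_2-E_3)\,dp_1dp_2dp_3,\\
N&=f_1(1+f_2)(1+f_3)-(1+f_1)f_2f_3,\\
A_+&=u_1u_2u_3+v_1(u_2v_3+v_2u_3),\qquad A_-=v_1v_2v_3+u_1(u_2v_3+v_2u_3).
\end{aligned}
$$

For $\Delta=0$ we have $A_+=1$ and $A_-=0$, and (6) gives the ZNG integrals with cutoffs. Separating gain and loss, we write $C_{12}+C_{22}=\sigma^<(1+f)-\sigma^>f$.

The transformation $\Psi=\mathcal B\,(b,b^\dagger)^T$, with $\mathcal B(t)=\exp[-\mathrm{Op}(\zeta)\tau_1]$, is exactly canonical. Let $G^\gtrless=\mathcal B^{-1}g^\gtrless\mathcal B^{-1}$ be the propagators of $b$. Let $K(t,s)$ be the unitary solution of $i\varepsilon\partial_tK=\mathrm{Op}(E)K$ with $K(s,s)=1$.

By a *symbol* we mean a constant plus a function that is supported in a fixed compact set and has all derivatives bounded uniformly in $\varepsilon$. Operator remainders of size $O(\varepsilon^\infty)$ are not displayed, since every operation below amplifies them by at most a fixed power of $1/\varepsilon$. The initial state is

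$$
G^>(0,0)=\mathrm{diag}(1+F_0,\bar F_0),\qquad F_0=\mathrm{Op}(f_0+\varepsilon f_0'),
$$

where $f_0$ and $f_0'$ are real compactly supported symbols. The term $f_0'$ allows one to take $F_0\ge0$.

**Theorem.** *Assume (A1)–(A4). There is a time $T_0>0$, depending on $v_s,W,\Delta$ and the cutoffs but not on the $\gamma_n$ or $f_0$, with the following property. Let $T\le T_0$, and suppose that the solution $f$ of (2), (6) with initial value $f_0$ is bounded on $[0,T]$, uniformly in $\varepsilon$. Fix $\alpha<1/7$. For small $\varepsilon$, equations (3)–(5) have a unique solution on $[0,T]^2$, and in operator norm*

$$
\big\|G^<_{11}(t,t)-\mathrm{Op}(f(t))\big\|+\big\|G^<_{12}(t,s)\big\|\le C\varepsilon^\alpha . \tag{7}
$$

*For $t\ge s$, with errors $O(\varepsilon^\alpha)$ in the same norm,*

$$
(G^>-G^<)_{11}(t,s)\simeq\mathrm{Op}\big(e^{-\int_s^tw}\big)K(t,s),\qquad
G^<_{11}(t,s)\simeq(G^>-G^<)_{11}(t,s)\,\mathrm{Op}(f(s)). \tag{8}
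$$

*Here $w$ is a symbol with $2\,\mathrm{Re}\,w=\sigma^>-\sigma^<$, integrated along the classical ray of $E$ that reaches $(x,p)$ at time $t$.*

Equation (8) contains the quasiparticle form of the spectral density and the generalized KB ansatz of Lipavský, Špička and Velický [11]. In the Hartree–Fock regime $\mathcal B=1+O(\varepsilon^{1/2})$, so (7) justifies neglecting the anomalous propagators. Since $T_0$ does not depend on the $\gamma_n$, there is no restriction on the number of collision times in $[0,T]$.

## III. Estimates for the Beliaev self-energy

We use the following standard results [12].

1. If a symbol has size $M$ and each derivative costs a factor $z\le\varepsilon^{-\delta}$, with $\delta<1/2$, then its operator has norm $O(M)$. Composition multiplies such symbols with relative error $O(\varepsilon z^2)$.
2. Conjugation by $K$ transports symbols along the classical flow, up to $\varepsilon$ times a symbol (Egorov's theorem).
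3. For short times and bounded momenta, $K$ has a WKB representation whose phase solves the Hamilton–Jacobi equation. Semiclassical oscillatory integral operators whose phase has mixed Hessian near the identity are uniformly bounded on $L^2$.
4. The Riesz–Thorin interpolation theorem holds for the Schatten classes $S_\nu$. Here $S_2$ is the Hilbert–Schmidt class, and $\nu=\infty$ refers to the operator norm.

We write $\lesssim$ for inequalities with constants independent of $\varepsilon$. We put $z=(t-s)/\varepsilon$ and $\langle z\rangle=(1+z^2)^{1/2}$.

### A. Integral form and norms

By the definition of $\zeta$,

$$
\varepsilon^{-1}\mathcal B\mathcal H\mathcal B-i\mathcal B\tau_3\partial_t\mathcal B=\varepsilon^{-1}\mathrm{diag}\big(\mathrm{Op}(E),\overline{\mathrm{Op}(E)}\big)+\Lambda .
$$

Here $\Lambda=\Lambda^*=\Lambda^c$ is the operator of a matrix symbol supported in $\operatorname{supp}\zeta$. Write $G=G^>$, and collect the interactions in the retarded operator

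$$
\Theta=\mathbf T[G]\equiv\tfrac i2\big(\Lambda+\mathcal B\Sigma^{(1)}\mathcal B\big)\delta(t-s)+1_{t>s}\,\mathcal B(t)\Sigma^>(t,s)\mathcal B(s). \tag{9}
$$

Put $Y=\chi\mathcal B$. The lines are then the entries of $Y(t)G(t,s)Y(s)^*$. A *diagram* is a term $Y(t)^*\gamma_n(\mathcal L_1\circ\dots\circ\mathcal L_n)\gamma_nY(s)$ with $n=2$ or $3$ and fixed matrix indices.

Let $\mathcal K=\mathrm{diag}(K,\bar K)$. A hat denotes the interaction picture, $\hat G(t,s)=\mathcal K(0,t)G(t,s)\mathcal K(s,0)$. Put $M=\tau_3(\hat\Theta-\hat\Theta^c)$, and let $\mathcal R(c,\xi)$ be the solution of $(\partial_t+M)\varphi=\xi$ with $\varphi(0)=c$. For a given self-energy, the solution of (3) is given by the usual formula [13]

$$
\hat G=\mathbf G[\Theta]\equiv\mathcal R\big[G(0,0)\oplus\tau_3(\hat\Theta+\hat\Theta^*)\tau_3\big]\mathcal R^*. \tag{10}
$$

Adjoints here include the time variables. The KB equations are equivalent to the pair (9), (10).

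We measure these objects with Sobolev norms in time. Let $e_t$ be evaluation at time $t$ on $H^{3/5}([0,T];\mathfrak h)$. It is bounded because $3/5>1/2$. Define

$$
\|G\|_\nu=\|X\|_{S_\nu}\quad\text{if }\ \hat G(t,s)=e_tXe_s^*,\qquad\quad
|||\Theta|||_\nu=\big\|\langle i\partial_t\rangle^{-1/3}\,\hat\Theta\,\langle i\partial_t\rangle^{-1/3}\big\|_{S_\nu}.
$$

In the second definition, $\hat\Theta$ is extended by zero outside $[0,T]^2$. Multiplication by $1_{[0,T]}$ is bounded on $H^{\pm1/3}$. Note also that $\|G(t,s)\|_{S_\nu}\lesssim\|G\|_\nu$ and $\|G\|_\infty\le\|G\|_\nu$.

The momentum cutoff gives, for any bounded operator $A$,

$$
\varepsilon^3|(\chi A\chi)(x,y)|\lesssim\|A\|,\qquad \varepsilon^3\!\int|(\chi A\chi)(x,y)|^2dy\lesssim\|A\|^2 . \tag{11}
$$

By Schur's test, the norm of a diagram at fixed times is therefore bounded by the product of the norms of its lines. At fixed $\varepsilon$, (3) is thus a locally Lipschitz Volterra system. This proves the uniqueness claimed in the theorem.

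### B. Decay in the time difference

**Lemma 1.** *There is $T_0>0$ such that the following holds for $|t-s|\le T_0$. Let each line be an entry of $Y(t)\,\mathrm{Op}(d)\,\mathcal K(t,s)Y(s)^*$ for some diagonal symbol $d$. Then*

*(a) $\varepsilon^3|\mathcal L(x,y)|\lesssim\langle z\rangle^{-3/2}$;*

*(b) every diagram has norm $\lesssim\langle z\rangle^{-3/2}$. For $n=3$, the outer factors $Y$ and $\gamma_3$ are not needed.*

*Proof.* By the WKB representation, each line is the sum of a kernel

$$
(2\pi\varepsilon)^{-3}\int dq\;e^{iq\cdot(x-y)/\varepsilon-iz\,e(x,q)}\,c(x,q) \tag{12}
$$

and the complex conjugate of another such kernel. The amplitude $c$ is uniformly smooth and supported in $q\in\operatorname{supp}\chi$. The phase satisfies $e=E(t,x,q)+O(|t-s|)$, with all derivatives.

On $\mathcal A$ we have

$$
E_0=(p^2/2+W-\Delta)^{1/2}\,(p^2/2+W+\Delta)^{1/2}.
$$

Up to $O(\varepsilon)$, both factors are positive, increasing, convex functions of $|p|$. Hence $E_0$ has a positive definite Hessian and an injective gradient on $\mathcal A$. For small $T_0$, the same is true of $e$, and

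$$
|\nabla_qe(x,q)-\nabla_qe(x,q')|\gtrsim|q-q'|\qquad(q,q'\in\operatorname{supp}\chi). \tag{13}
$$

Stationary phase in (12) gives (a). For three lines, apply (a) to one of them and use (11) and Schur's test for the other two. This gives (b) for $n=3$.

A product of two lines consists of kernels $(2\pi\varepsilon)^{-3}\int dk\,e^{ik\cdot(x-y)/\varepsilon}s_\pm(x,k)$ and their conjugates. Up to constants,

$$
s_+=\int dq\,e^{-iz[e(x,q)+e(x,k-q)]}\,c\,c',\qquad s_-=\int dq\,e^{-iz[e(x,q)-e(x,q-k)]}\,c\,\bar c' .
$$

By (13), the phase in $s_+$ can be stationary only at $q=k/2$, and that point is nondegenerate. Thus $s_+=\langle z\rangle^{-3/2}e^{-2ize(x,k/2)}s_0$ with $s_0$ uniformly smooth. The corresponding operator is $\langle z\rangle^{-3/2}$ times an oscillatory integral operator, which is bounded for small $T_0$.

The phase in $s_-$ has gradient $\gtrsim|k|$. The outer factor $\gamma_2Y$ restricts $k$ to a set bounded away from zero. On that set, $s_-$ and all its derivatives are $O(\langle z\rangle^{-\infty})$. This proves (b) for $n=2$. ∎

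### C. Bounds for arbitrary propagators

The true solution is not known to have the form required in Lemma 1. We therefore need bounds that assume no smoothness in $x$ or $p$. Call $G$ *regular* if $\|G\|_\infty\lesssim1$ and, for $t\ge s$, $G(t,s)=\mathrm{Op}(d(t,s))\mathcal K(t,s)$ with a diagonal symbol $d$.

Take a dyadic partition $1_{z>0}=\sum_{\ell\ge0}\rho_\ell(z)$. The function $\rho_0$ is supported in $[0,2]$. For $\ell\ge1$, $\rho_\ell$ is the dilate by $2^\ell$ of a fixed smooth function supported in $[1/2,2]$. Only terms with $2^\ell\lesssim1/\varepsilon$ occur.

**Lemma 2.** *Form a diagram from arbitrary kernels $G_1,\dots,G_n$, and multiply it by $\varepsilon^{-1}\rho_\ell(z)e^{-\lambda(t-s)}$ with $\lambda\ge0$. Call the result $\Theta_\ell$. Uniformly in $\ell$ and $\lambda$, and for $2\le\nu<\infty$:*

*(a) the norm of $\Theta_\ell$ on $L^2([0,T];\mathfrak h)$ is $\lesssim\prod_i\|G_i\|_\infty$;*

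*(b) $|||\Theta_\ell|||_\nu\lesssim2^{2\ell/\nu}\,\|G_1\|_\nu\prod_{i>1}\|G_i\|_\infty$;*

*(c) if $G_2,\dots,G_n$ are regular, then $|||\Theta_\ell|||_\nu\lesssim2^{-\ell/\nu}\,\|G_1\|_\nu$.*

*The term $\Sigma^{(1)}$ in (9) obeys the same bounds with $n=1$ and $\ell=0$.*

*Proof.* (a) For $\ell=0$, integrate the fixed-time bound over $|t-s|\le2\varepsilon$.

For $\ell\ge1$, first omit the factor $\rho_\ell e^{-\lambda(t-s)}$. Write $\hat G_i(t,s)=e_tX_ie_s^*$. Each line is a matrix element of $X_i$:

$$
\varepsilon^3\mathcal L_{ab}(t,x;s,y)=\langle\phi_a(t,x),X_i\,\phi_b(s,y)\rangle,\qquad
\phi_a(t,x)=\varepsilon^{3/2}e_t^*\,\mathcal K(0,t)Y(t)^*\delta_{x,a}.
$$

A product of lines is therefore a matrix element of $X_1\otimes\dots\otimes X_n$. As an operator in space and time, $\varepsilon^{-1}$ times the diagram equals $V_1^*(X_1\otimes\dots\otimes X_n)V_2$. Each $V$ has the form

$$
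V\varphi=\varepsilon^{-2}\int dt\,dx\;\phi_{a_1}(t,x)\otimes\dots\otimes\phi_{a_n}(t,x)\,(\gamma_nY\varphi)_a(t,x).
$$

The operator $V^*V$ is again $\varepsilon^{-1}$ times a diagram, now with all $X_i=1$. Its lines are entries of $Y\mathcal KY^*$, multiplied by the bounded scalar $e_te_s^*$. Lemma 1(b) gives

$$
\|V^*V\|\lesssim\sup_t\int ds\,\varepsilon^{-1}\langle z\rangle^{-3/2}\lesssim1 .
$$

The omitted factor is a function of $t-s$ whose Fourier transform is uniformly bounded in $L^1$. Restoring it amounts to integrating conjugations by $e^{i\omega t}$ against that transform. This proves (a).

(b), (c) First take $\nu=2$. The Hilbert–Schmidt norm of $A\circ B$ is at most $\|A\|_{S_2}\sup|\varepsilon^3B(x,y)|$. By (11) and Lemma 1(a),

$$
\|\Theta_\ell(t,s)\|_{S_2}\lesssim\varepsilon^{-1}\|G_1\|_2\times
\begin{cases}\prod_{i>1}\|G_i\|_\infty&\text{in case (b)},\\ 2^{-3\ell/2}&\text{in case (c)}.\end{cases}
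$$

Since $\int d\omega\,\langle\omega\rangle^{-4/3}<\infty$, Plancherel's theorem gives

$$
|||m(t)\,\delta(t-s-h)|||_2\lesssim\Big(\int dt\,\|m(t)\|_{S_2}^2\Big)^{1/2} \tag{14}
$$

for every shift $h$. Integrating over $0\le h\le2^{\ell+1}\varepsilon$ yields the factors $2^\ell$ and $2^{-\ell/2}$. Now interpolate the linear map $G_1\mapsto\Theta_\ell$ between $\nu=2$ and the operator bound (a). This gives (b) and (c).

Finally, the map $n(x)\mapsto\chi n\chi$ from $L^2$ to $S_2$ has norm $\lesssim\varepsilon^{-3/2}$. Its adjoint takes $A$ to the diagonal of $\chi A\chi$. Hence $G(t,t)\mapsto\Sigma^{(1)}$ is bounded on $S_2$. It is bounded in operator norm by (11). Equation (14) and interpolation complete the proof. ∎

Part (a) is a $V^*V$ argument of the kind used for Kato smoothing. Dyadic interpolation in the time difference and Schatten-norm bounds are familiar from Strichartz estimates [14].

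Summing (a) over $\ell$ costs a factor $\log(1/\varepsilon)$, which would grow into a negative power of $\varepsilon$ during the evolution. The bounds in (c) are summable. This is what permits an arbitrary number of collision times.

## IV. Reduction to a kinetic equation

We next show that an approximate solution without memory lies close to the exact solution.

**Lemma 3.** *Let $\Theta_a$ be local in time and uniformly bounded on $\mathfrak h$. Suppose that $\hat G_a=\mathbf G[\Theta_a]$ is regular and that*

$$
|||\mathbf T[G_a]-\Theta_a|||_\nu\lesssim\varepsilon^\beta
$$

*for some $2\le\nu<\infty$ and $\beta>2/\nu$. For small $\varepsilon$, equations (9), (10) then have a solution with $\|G-G_a\|_\infty\lesssim\varepsilon^\beta$.*

*Proof.* We work in the interaction picture and omit the hats. Put $\Theta=\Theta_a+\Xi$ and $\delta M=\tau_3(\Xi-\Xi^c)$.

The operator $M_a$ is bounded and local in time. Hence $\mathcal R_a$ maps $\mathfrak h\oplus H^{-1/3}$ boundedly into $H^{2/3}\subset H^{3/5}$. If $|||\Xi|||_\infty$ is small, then $\mathcal R=(1+\mathcal R_a\delta M)^{-1}\mathcal R_a$, and

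$$
\mathbf G[\Theta]=(1+\mathcal R_a\delta M)^{-1}\big[G_a+\mathcal R_a\tau_3(\Xi+\Xi^*)\tau_3\mathcal R_a^*\big]\big[(1+\mathcal R_a\delta M)^{-1}\big]^*. \tag{15}
$$

This map is Lipschitz from $|||\cdot|||_\nu$ to $\|\cdot\|_\nu$. Its linear part is

$$
\mathbf G'\Xi=P+P^*,\qquad P=\mathcal R_a\big(\tau_3\Xi\tau_3\mathcal R_a^*-\delta M\,G_a\big).
$$

On a small ball of radius $\varrho$, the rest of (15) has Lipschitz constant $O(\varrho)$.

Let $\mathbf T'$ be the derivative of $\mathbf T$ at $G_a$. In each of its diagrams, all lines but one are regular. Summing Lemma 2(c) over $\ell$ shows that $\mathbf T'$ is bounded uniformly in $\varepsilon$. The remaining terms of $\mathbf T$ contain at least two factors $G-G_a$. By Lemma 2(b), their Lipschitz constant is $O(\varepsilon^{-2/\nu}\varrho)$. The KB equations thus take the form

$$
\Xi=(\mathbf T[G_a]-\Theta_a)+\mathbf T'\mathbf G'\Xi+\mathbf N(\Xi), \tag{16}
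$$

where $\mathbf N(0)=0$ and $\mathbf N$ has Lipschitz constant $O(\varepsilon^{-2/\nu}\varrho)$.

To make the linear term a contraction, we use the norm $|||e^{-\lambda t}\Xi|||_\nu$. Let $J_\lambda=(\partial_t+\lambda)^{-1}$. On sources $\xi$,

$$
e^{-\lambda t}\mathcal R_ae^{\lambda t}=J_\lambda(1+M_aJ_\lambda)^{-1}.
$$

For large $\lambda$, this maps $H^{-1/3}$ to $H^{3/5}$ with norm

$$
\lesssim\sup_\omega\frac{\langle\omega\rangle^{14/15}}{|\lambda+i\omega|}\lesssim\lambda^{-1/15}.
$$

Consequently $P_\lambda=e^{-\lambda t}P$ satisfies $\|P_\lambda\|_\nu\lesssim\lambda^{-1/15}|||e^{-\lambda t}\Xi|||_\nu$.

The map $\mathbf T'$ acts pointwise in $(t,s)$, so

$$
e^{-\lambda t}\,\mathbf T'(P+P^*)=\mathbf T'P_\lambda+e^{-\lambda(t-s)}\,\mathbf T'P_\lambda^* .
$$

Lemma 2(c) applies to both terms, and gives

$$
|||e^{-\lambda t}\mathbf T'\mathbf G'\Xi|||_\nu\le C_\nu\lambda^{-1/15}\,|||e^{-\lambda t}\Xi|||_\nu .
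$$

Fix $\lambda$, independently of $\varepsilon$, so that the coefficient is at most $1/2$. The weighted and unweighted norms are then equivalent. Since $\beta>2/\nu$, the right side of (16) is a contraction on a ball of radius $C\varepsilon^\beta$. Inserting its fixed point in (15) proves the lemma. ∎

## V. Collision integrals in the Beliaev approximation

It remains to build $\Theta_a$ from $f$ and to estimate the residual.

### A. On-shell self-energy

Fix $(t,x)$ and consider a uniform gas with the local values of all parameters. Put $y=\chi\,e^{-\zeta\tau_1}$. The lines of this gas are the entries of

$$
y\;\mathrm{diag}\Big([1+f(p)]e^{-izE(p)},\;f(-p)e^{izE(-p)}\Big)\;y . \tag{17}
$$

The product $\circ$ becomes convolution in $p$, with measure $dp/(2\pi)^3$. Define the matrix

$$
\theta_z=y\,\big(\gamma_2^2Q_2+\gamma_3^2Q_3\big)\,y\;\mathrm{diag}\big(e^{izE(p)},e^{-izE(-p)}\big), \tag{18}
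$$

with the $\gamma_3^2$ term evaluated at $\Delta=0$. The Doppler shifts $p\cdot v_s$ cancel in (18).

The two-line terms are integrals $\int dq\,e^{iz\Omega}h$, with $h$ smooth and

$$
\Omega=\pm E_0(p)\pm E_0(q)\pm E_0(p-q).
$$

On the support of $h$, we claim that $\nabla_q\Omega\ne0$ wherever $\Omega=0$. If the last two signs are opposite, this holds because $\nabla E_0$ is odd and injective and $p\neq0$. If they are equal, the gradient vanishes only at $q=p/2$, where $\Omega\ne0$ by (A3).

Near $\Omega=0$ we can therefore use $\Omega$ as a coordinate. That part of the integral is $O(z^{-\infty})$, with all derivatives in $(t,x,p)$. Away from $\Omega=0$ we can integrate by parts in $z$.

In the three-line terms, choose the momenta as $p$, $p+q$, $p+q'$ and $p+q+q'$. The phase is then $\pm z\,q\cdot q'$, which does not depend on $(t,x,p)$. These terms and all their derivatives are $O(z^{-3})$.

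Let $\rho$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ beyond $2$. We have shown that there is a symbol $\vartheta$ such that

$$
\int_0^\infty dz\,\rho(z/Z)\,\theta_z=\vartheta+O(Z^{-2}) \tag{19}
$$

with all derivatives.

The same coordinates express the rates in (6) as integrals, against finite measures, of values of $f$ at points depending smoothly on $(t,x,p)$. Each derivative of $f$ then obeys a linear equation controlled by the lower derivatives. So a bounded solution of (2) is a symbol, as we have been assuming.

To evaluate the real parts, insert $\tilde\psi_p=u\,b_p-v\,b^\dagger_{-p}$ into $j_1^{(3)}$. Apart from terms $bbb$ and $b^\dagger b^\dagger b^\dagger$, this gives

$$
j_1^{(3)}=\sum\chi_1\chi_2\chi_3\,\big(A_+\,b_1^\dagger b_2b_3-A_-\,b_1b_2^\dagger b_3^\dagger\big). \tag{20}
$$

The omitted terms are never resonant, because $E_0>0$.

The cubic interaction is $\gamma_2(j_1^{(3)}+j_1^{(3)\dagger})$, so its resonant amplitude is $\gamma_2(A_+-A_-)\chi_1\chi_2\chi_3$. The quantity $2\,\mathrm{Re}\,\vartheta_{11}$ is the Fourier transform, at frequency $E(p)$, of the correlation function of the derivative of the interaction with respect to $b_p^\dagger$. By Wick's rule, its two-line part is

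$$
\frac{4\pi\gamma_2^2}{(2\pi)^3}\int d\mu\,(A_+-A_-)^2\big[\delta(p-p_1)(1+f_2)(1+f_3)+2\delta(p-p_2)(1+f_1)f_3\big].
$$

This is the loss rate in $C_{12}$. The term $2\mathcal L_{11}\circ\mathcal L_{11}\circ\mathcal L_{22}$ gives the factor $f_1(1+f_2)(1+f_3)$ with coefficient $2\gamma_3^2\cdot2\pi/(2\pi)^6$. This is the loss rate in $C_{22}$. In $\vartheta_{22}(-p)$, the factors $f$ and $1+f$ are interchanged. Thus

$$
2\,\mathrm{Re}\,\vartheta_{11}(p)=\sigma^>(p),\qquad 2\,\mathrm{Re}\,\vartheta_{22}(-p)=\sigma^<(p). \tag{21}
$$

Finally, add to $\vartheta$ the leading symbol of $\tfrac i2(\Lambda+\mathcal B\Sigma^{(1)}\mathcal B)$, with $\tilde n$ and $\tilde m$ computed from (17). Its diagonal entries are imaginary, so (21) still holds.

### B. The approximate solution

Take

$$
\Theta_a=\mathrm{diag}\big(\mathrm{Op}(\vartheta_{11}),\mathrm{Op}(\vartheta_{22})\big)\,\delta(t-s),\qquad w(p)=\vartheta_{11}(p)-\overline{\vartheta_{22}(-p)} .
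$$

By (10), $G_a=\mathrm{diag}(F_a',\bar F_a)$. At equal times $F_a'=1+F_a$, and

$$
\partial_tF_a=-\frac i\varepsilon[\mathrm{Op}(E),F_a]-\mathrm{Op}(w)F_a-F_a\mathrm{Op}(w)^*+\mathrm{Op}(\sigma^<).
$$

By Egorov's theorem, the leading symbol of $F_a(t,t)$ solves the linear transport equation with source $\sigma^<$ and damping $\sigma^>-\sigma^<$. The function $f$ solves the same equation with the same initial value. Hence $F_a(t,t)=\mathrm{Op}(f+O(\varepsilon))$.

For $t\ge s$, both $F_a(t,s)$ and $F_a'(t,s)$ evolve in $t$ with the generator $-i\,\mathrm{Op}(E)/\varepsilon-\mathrm{Op}(w)$. It follows that $G_a$ satisfies (7) and (8) with error $O(\varepsilon)$. It also follows that $G_a$ is regular, with a symbol $d(t,s)$ that is Lipschitz in $s$. The bound $\|G_a\|_\infty\lesssim1$ is immediate from (10).

**Lemma 4.** $|||\mathbf T[G_a]-\Theta_a|||_\infty\lesssim\varepsilon^{1/7}$.

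*Proof.* Put $Z=\varepsilon^{-2/7}$. We pass from $\mathbf T[G_a]$ to $\Theta_a$ in four steps.

*Cutting off the memory.* Multiply the nonlocal part by $\rho(z/Z)$. By Lemma 1(b), the error on $L^2$ is $O(Z^{-1/2})=O(\varepsilon^{1/7})$.

*Freezing the coefficients.* For $z\le2Z$, each line (12) is a pseudodifferential operator whose symbol costs a factor $\langle z\rangle$ per derivative. Since $e=E+O(\varepsilon z)$, this symbol equals (17) up to $O(\varepsilon\langle z\rangle^2)$. The product $\circ$ is exactly the convolution of such symbols. The symbol calculus gives

$$
\varepsilon\,\mathcal B(t)\Sigma^>(t,s)\mathcal B(s)\,\mathcal K(s,t)=\mathrm{Op}(\theta_z)+O\big(\varepsilon\langle z\rangle^2+\varepsilon^{1/2}\big).
$$

The last error comes from setting $\Delta=0$ in the three-line term, using (A4). After integration over $z$, the error is $O(\varepsilon Z^3+\varepsilon^{1/2}Z)=O(\varepsilon^{1/7})$. In the local part of (9), freezing costs $O(\varepsilon)$.

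*Removing the delay.* In the interaction picture, the nonlocal part now acts as

$$
\varphi\mapsto\int_0^\infty dz\,\rho(z/Z)\,\mathcal K(0,t)\,\mathrm{Op}(\theta_z)\,\mathcal K(t,0)\,\varphi(t-\varepsilon z),
$$

with $\varphi$ set to zero outside $[0,T]$. Stationary phase, as in Lemma 1, shows that $\theta_z$ has size $\langle z\rangle^{-3/2}$ and that each derivative costs $\langle z\rangle$. Thus $\|\mathrm{Op}(\theta_z)\|\lesssim\langle z\rangle^{-3/2}$. In addition,

$$
\|\varphi(\cdot-\varepsilon z)-\varphi\|_{L^2}\lesssim(\varepsilon z)^{1/3}\|\varphi\|_{H^{1/3}}.
$$

Replacing $\varphi(t-\varepsilon z)$ by $\varphi(t)$ therefore costs $O(\varepsilon^{1/3})$. By (19), we are left with the local operator $\mathrm{Op}(\vartheta)$, up to $O(Z^{-2})$.

*Removing the anomalous entries.* On the support of $\vartheta_{12}$, the sum $E(p)+E(-p)=2E_0$ is bounded below. Writing $K=K(t,0)$, we have

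$$
K^*\mathrm{Op}(\vartheta_{12})\bar K=-i\varepsilon\,\partial_t\big[K^*\mathrm{Op}(\vartheta_{12}/2E_0)\bar K\big]+O(\varepsilon).
$$

An integration by parts shows that this operator is $O(\varepsilon)$ from $H^1$ to $H^{-1}$. It is bounded on $L^2$. By interpolation, it is $O(\varepsilon^{1/3})$ from $H^{1/3}$ to $H^{-1/3}$. The entry $\vartheta_{21}$ is treated in the same way. What remains is $\Theta_a$. ∎

*Proof of the theorem.* The operators $Y^*\gamma_n$, $\Lambda$ and $\mathrm{Op}(\vartheta)$ have Hilbert–Schmidt norm $O(\varepsilon^{-3/2})$. By (11) and (14), the residual in Lemma 4 is therefore $O(\varepsilon^{-5/2})$ in $|||\cdot|||_2$. Interpolation between the two bounds gives

$$
|||\mathbf T[G_a]-\Theta_a|||_\nu\lesssim\varepsilon^{1/7-6/\nu}.
$$

Choose $\nu$ so large that $\beta=1/7-6/\nu$ exceeds both $\alpha$ and $2/\nu$. Lemma 3 gives a solution with $\|G-G_a\|_\infty\lesssim\varepsilon^\beta$. Since $G_a$ satisfies (7) and (8), so does $G$. ∎

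## VI. The generalized Gross–Pitaevskii equation

In the rest frame, the Beliaev equation for the condensate [3,10] is

$$
i\varepsilon\partial_t\sqrt{n_c}=\Big[\mathrm{Op}\big(\tfrac12p^2+p\cdot v_s\big)+W-gn_c+\varepsilon\gamma_1(2\tilde n+\tilde m)\Big]\sqrt{n_c}+\varepsilon\gamma_3\mathcal T+\eta_{ext}. \tag{22}
$$

Here $\eta_{ext}$ is the external particle source. The rescaled three-field correlation function is

$$
\mathcal T(t)=-\frac i\varepsilon\int_0^tds\sum_b(Q_3-Q_3^c)_{1b}(t,s)\,\gamma_2(s).
$$

The cloud enters only through $\tilde n$, $\tilde m$ and $\mathcal T$.

**Corollary.** *Under the hypotheses of the theorem, uniformly in $(t,x)$,*

$$
\tilde n=\int\frac{dp}{(2\pi)^3}\chi^2\big[u^2f+v^2(1+f)\big]+O(\varepsilon^\alpha),\qquad
\tilde m=-\int\frac{dp}{(2\pi)^3}\chi^2uv\,(1+2f)+O(\varepsilon^\alpha).
$$

*In $L^2(dt\,dx)$, we have $\mathcal T=\mathcal T_0+O(\varepsilon^\alpha)$, where*

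$$
\mathcal T_0=\gamma_2(\delta_c-ir),\qquad r=\frac1{(2\pi)^5}\int d\mu\,(A_+^2-A_-^2)\,N , \tag{23}
$$

*and $\delta_c$ is a smooth real function, the corresponding principal-value shift.*

*Proof.* The formulas for the densities follow from (7) and (11).

For three lines, Lemma 2(a) holds without the outer factors, as Lemma 1(b) does. Summing over $\ell$ shows that replacing $G$ by $G_a$ changes $\mathcal T$ by $O(\varepsilon^\beta\log(1/\varepsilon))=O(\varepsilon^\alpha)$.

Next cut off the memory and freeze the lines as in Lemma 4, this time keeping $\Delta$. The error is $O(\varepsilon^{1/7})$. The frozen symbol acts on the smooth function $\gamma_2$, so it may be evaluated at $p=0$ with total error $O(\varepsilon Z^2)$. The initial layer $t<2\varepsilon Z$ contributes $O((\varepsilon Z)^{1/2})$ in $L^2$.

The remaining phases are $\pm E_0(q)\pm E_0(q')\pm E_0(q+q')$. As in Section V A, they are nonstationary where they vanish, so the limit $Z\to\infty$ exists with error $O(Z^{-\infty})$.

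To identify the limit, use (20). The response of $\langle b_1^\dagger b_2b_3\rangle$ to the cubic interaction is

$$
\frac{2\gamma_2\,\chi_1\chi_2\chi_3\,(A_+-A_-)\,N}{E_1-E_2-E_3+i0}.
$$

The response of $\langle b_1b_2^\dagger b_3^\dagger\rangle$ is its complex conjugate, and the nonresonant terms are real. In (20), the imaginary part therefore acquires the further factor $(A_++A_-)\chi_1\chi_2\chi_3$. This gives (23). ∎

Since $\varepsilon\gamma_3\gamma_2=g^2\sqrt{n_c}$, the dissipative term in (22) is $-iR\sqrt{n_c}$ with $R=g^2r$. For $\Delta=0$, comparison with (6) gives

$$
R=\frac{\varepsilon}{2n_c}\int\frac{dp}{(2\pi)^3}\,C_{12}[f].
$$

This is the relation of Refs. [1,3], with $\varepsilon$ in the role of $\hbar$.

The corollary also says something about the coupled problem in the Hartree–Fock regime. Suppose that $(\Phi,f)$ satisfies our hypotheses and solves (2) and (22), with $\mathcal T=\mathcal T_0$, $\eta_{ext}=0$, and the density $\tilde n_f$ computed from $f$. Let $g^\gtrless$ be the KB solution on this background, with density $\tilde n$.

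Then $(\Phi,g^\gtrless)$ is an *exact* solution of the coupled KB equations in the external fields

$$
U_{ext}+2g(\tilde n_f-\tilde n),\qquad \eta_{ext}=\varepsilon\gamma_3(\mathcal T_0-\mathcal T).
$$

Both added fields are of relative size $O(\varepsilon^\alpha)$, compared with the thermal mean field and the collisional term respectively.

## VII. Concluding remarks

For the cutoff Beliaev equations on a smooth background, we have proved the kinetic equation, the quasiparticle form of the propagators and the dissipative GP term, all with an explicit error bound. The gas is spatially inhomogeneous, may be far from equilibrium, and may undergo many collisions. The derivation of Ref. [3] and the three-quasiparticle kinetics of Ref. [5] are two cases of one theorem.

The result has four limitations.

* It starts from the Beliaev closure and does not compare that closure with the many-body Schrödinger equation.
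* The condensate and $W$ are given. Section VI bounds the external fields needed to sustain a solution of the ZNG equations. It does not prove stability when those fields are removed.
* The constants depend on the cutoffs and on the smoothness of the background. The softest phonons, vortex cores and a sharp Thomas–Fermi edge are not covered.
* The time $T_0$ is a fixed fraction of a trap period. It enters only through Lemma 1, which needs some such restriction because an isotropic harmonic potential refocuses the propagator after half a period.

We do not claim that the exponent $1/7$ is optimal.
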